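\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\latt}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The classification of automorphic products that are singular modulo large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, beyond an absolute bound on the good prime $p$, a Borcherds product on a lattice $2U\oplus L_0$ of signature $(n,2)$, $n\ge4$, is singular modulo $p$ if and only if its divisor is congruent to zero or to the divisor of a product of singular weight. For $n=4,6$ we assume that the zeros are simple modulo $p$. We also prove the weight congruence suggested by Wang and Williams for products when $p\ge13$, disprove it for $p=5$, and construct infinitely many non-reflective examples for each prime $5\le p\le23$.
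\end{abstract}

\maketitle

\section{Introduction}

Kikuta, Kodama and Nagaoka \cite{KKN} discovered that the Fourier coefficient $a(T)$ of Igusa's cusp form of weight $35$ is divisible by $23$ whenever $\det T$ is not. Wang and Williams \cite{WW} traced this congruence to the fact that Igusa's form is a reflective Borcherds product. They call a modular form on $\mathrm O(n,2)$ \emph{singular modulo $p$} if its Fourier series modulo $p$ is supported on vectors of norm divisible by $p$. They found more than fifty such products, realizing every prime below $60$. They also remarked, without proof, that the weight appears to be congruent to the singular weight $n/2-1$. For Siegel modular forms, related constructions and weight questions are studied in \cite{BKN,BKT}.

This paper treats the converse problem of deciding which products and which primes can occur. Throughout, $L=2U\oplus L_0$ is an even lattice of signature $(n,2)$, and $p\ge5$ is a prime not dividing $\det L_0$. Borcherds products are holomorphic, and are expanded at the cusp given by one copy of $U$. There are two obvious sources of congruences, namely $p$-th powers and products of singular weight. Our main result is that for large $p$ there are no others.

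\begin{theorem}\label{thm:main}
There is an absolute constant $p_0$ with the following property. Let $n\ge4$ and $p>p_0$, and let $F$ be a Borcherds product on $L$. If $n=4$ or $6$, assume that all multiplicities of $\dv F$ are $0$ or $1$ modulo $p$. Then $F$ is singular modulo $p$ if and only if
$$\dv F\equiv0\quad\text{or}\quad\dv F\equiv\dv F_0\pmod p$$
for a Borcherds product $F_0$ on $L$ of weight $n/2-1$.
\end{theorem}

The constant is independent of the lattice, the weight and the divisor, and $F$ is not assumed to be reflective. The form $F_0$ in our proof has simple zeros. In particular, among all products with simple zeros and non-singular weight on all these lattices, congruences of the above kind occur for only finitely many good primes. We have not computed $p_0$. The examples in \cite{WW} show that $p_0\ge53$.

The dimension and the weight are restricted at small primes as well.

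\begin{theorem}\label{thm:weight}
Let $n\ge4$, and let $F$ be a Borcherds product of weight $k$ on $L$ that is singular modulo $p$, with $\dv F\not\equiv0\pmod p$.
\begin{enumerate}
\item We have $n\le26$. If $n=26$, then $\dv F$ is congruent to the divisor of the Borcherds form $\Phi_{12}$ of a unimodular overlattice of $L$.
\item If $p\ge13$, then $k\equiv n/2-1\pmod p$.
\end{enumerate}
\end{theorem}

Some lower bound on $p$ is needed both in Theorem \ref{thm:main} and in the weight congruence.

\begin{theorem}\label{thm:ex}
\begin{enumerate}
\item For each prime $5\le p\le23$, infinitely many lattices $L$ of signature $(26-p,2)$ carry a Borcherds product of weight $12+p(p-1)/2$ that is singular modulo $p$ and has a simple zero on a non-reflective hyperplane.
\item The reflective product of weight $252$ on $2U\oplus E_8$ is singular modulo $5$, although $252\not\equiv4\pmod5$.
\end{enumerate}
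\end{theorem}

The closest earlier results are in characteristic zero. Wang and Williams \cite{WW2} showed that products of singular weight are reflective and exist only for $n\le26$. Li and Wang \cite{LW} proved that there are finitely many. Sun, Wang and Williams \cite{SWW} proved that, up to conjugation, exactly $27$ live on lattices $2U\oplus L_0$, which makes the conclusion of Theorem \ref{thm:main} explicit. These classifications rest on the exact reflection symmetry of a harmonic function. By Theorem \ref{thm:ex}, reflectivity can fail modulo $p$, and there is also no positivity for divisors with coefficients in $\FF_p$.

We do not use these classifications, but we borrow several ideas. The first step of Proposition \ref{prop:rel} imitates the reflection argument of \cite{WW2}. Bounding $n$ by the pole order of the input follows \cite{Ma17}, and bounding its level by a valence formula follows \cite{Sch}. The main new step is in \S\ref{sec:poles}. There an unwanted component of the divisor is shown to produce either too many further components, or an elliptic modular form modulo $p$ of weight about $-p/2$ with poles of bounded order. The latter cannot exist for large $p$.

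After some background in \S\ref{sec:back}, we convert singularity modulo $p$ into linear relations for the input in \S\ref{sec:rel}. Theorem \ref{thm:weight} is proved in \S\ref{sec:weight}, Theorem \ref{thm:main} in \S\S\ref{sec:poles}--\ref{sec:main}, and Theorem \ref{thm:ex} in \S\ref{sec:ex}. The classification for $n=3$, and for arbitrary multiplicities when $n=4,6$, is not obtained here.

\section{Borcherds products and modular forms modulo primes}\label{sec:back}

We write $Q$ and $\latt{\,,}$ for the quadratic and bilinear forms, and put
$$K=U\oplus L_0,\qquad D=K'/K=L'/L,\qquad s=n/2-1.$$
Congruences without a modulus are taken modulo $p\ZZ_{(p)}$.

\subsection{Elliptic modular forms modulo $p$}
Fix a prime of $\overline\QQ$ over $p$. Let $\cM_0$ consist of the reductions of $q$-expansions of weakly holomorphic modular functions of level prime to $p$, and put $\cM_w=\eta^{2w}\cM_0$ for $w\in\frac12\ZZ$. By the $q$-expansion principle, $\mathrm{Mp}_2(\ZZ)$ acts on $\cM_w$ compatibly with reduction. Since $E_{p-1}\equiv1$, there is an equivariant inclusion $\cM_w\subset\cM_{w+p-1}$. A \emph{unit of weight $w$} is an element of $\cM_w$ with inverse in $\cM_{-w}$. We use three standard facts.

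\begin{itemize}
\item[(M1)] If $0\ne h\in\cM_w$, then the mean of $\ord_q(h|\gamma)$ over $\gamma$ is at most $w/12$. Indeed, the norm of $h/\eta^{2w}$ is a nonzero polynomial in the $j$-invariant.
\item[(M2)] If $h\in\cM_w$ and $E_2h\in\cM_{w+2}$, then $h\in\cM_{w+1-p}$. Indeed, $E_2\equiv E_{p+1}$, and $E_{p+1}$ and $E_{p-1}$ have no common zero modulo $p$ \cite{Se}. Thus $1\in E_2\cM_{-p-1}+\cM_{1-p}$.
\item[(M3)] If a form of level $Np^R$, $p\nmid N$, reduces to zero, then so do its transforms under $\Gamma(p^R)$. This is \cite[VII.3.12]{DR}, after multiplying by a power of $\eta$.
\end{itemize}

Let $\rho_D$ be the Weil representation of $(D,-Q)$. We write weakly holomorphic forms for $\rho_D$ as
$$f=(f_\mu)_{\mu\in D},\qquad f_\mu=\sum_{m\in Q(\mu)+\ZZ}c(\mu,m)q^{-m}.$$
A \emph{form modulo $p$} is the reduction of such a form with coefficients in $\ZZ_{(p)}$, for any discriminant form of order prime to $p$. A \emph{pole of order $m$} of a form modulo $p$ is a pair $(\mu,m)$ with $m>0$ and $c(\mu,m)\ne0$ in $\FF_p$. It is \emph{null} if $m\equiv0$, and \emph{maximal} if none of its multiples $(a\mu,a^2m)$, $a\ge2$, is a pole. Every pole has a maximal multiple, possibly itself.

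Applying the Fourier transform $\rho_D(S)$ and then the diagonal operator $\rho_D(T)$ gives one more fact.
\begin{itemize}
\item[(M4)] Let $0\neq W\subset\Fb[D]$ be a subrepresentation, and let $H$ be the orthogonal complement of its support. Then the elements of $W$ are invariant under translation by $H$, and $H$ is isotropic.
\end{itemize}

\subsection{Borcherds products}
Let $f$ be a weakly holomorphic form of weight $-s$ for $\rho_D$ whose principal part and $c(0,0)$ are integral. Its coefficients are rational with bounded denominators \cite{McG}. By (M1) they are $p$-integral, and $f\equiv0$ as soon as the principal part is divisible by $p$. For $y\in L'$ put $c(y)=c(y+L,Q(y))=c(-y)$.

The Borcherds product $F$ of $f$ \cite{Bor98} has weight $k=c(0,0)/2$. Its multiplicity along $x^\perp$, for $x\in L'$ primitive of positive norm, is $\sum_{a\ge1}c(ax)$. For generic $Y$ in the negative cone of $K\otimes\mathbb R$ it has the expansion
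$$F=\ee^\rho\prod_{y\in K',\ \latt{y,Y}>0}(1-\ee^y)^{c(y)},\qquad \ee^y=e^{2\pi i\latt{y,Z}}.$$
The Weyl vector $\rho$ is linear in $f$, and is $p$-integral when $f$ is. With $\mathbf\Delta\ee^y=Q(y)\ee^y$, the product is singular modulo $p$ exactly when $\mathbf\Delta F\equiv0$.

Every pair $(\mu,m)$ is the class and norm of a primitive vector of $K'$. By M\"obius inversion, two products therefore have congruent divisors if and only if their inputs are congruent. In that case their quotient modulo $p$ is supported on $pK\otimes\ZZ_{(p)}$. Forms of singular weight are killed by $\mathbf\Delta$, so this proves the ``if'' part of Theorem \ref{thm:main}.

Let $x\in K'$ be primitive, of class $\mu$ and norm $m>0$, and put $M=K\cap x^\perp$. Orthogonal projection identifies $K'/\ZZ x$ with $M'$. Given $\nu\in M'/M$, choose $y\in K'$ above it, let $\lambda=y+K$ and $b=\latt{y,x}$, and define
\begin{equation}\label{eq:contr}
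\phi_{x,\nu}(\tau,z)=\sum_{a\in\ZZ}f_{\lambda+a\mu}\,q^{(b+2am)^2/4m}\,e^{2\pi i(b+2am)z/2m}.
\end{equation}
This is the theta contraction of $f$ along $x$ (cf.\ \cite{Ma19}). It is a weakly holomorphic Jacobi form of weight $1/2-s$ and index $1/4m$ for $\rho_{M'/M}$.

\subsection{Theta functions}
For $p\nmid N$, define monic polynomials $H_i$ over $\ZZ_{(p)}[E_2]$ by $\sum_iH_i(a)z^i/i!=\exp(az-NE_2z^2/12)$. The series
$$\theta^{[i]}_{N,r}=\sum_{a\in r+2N\ZZ}H_i(a)q^{a^2/4N},\qquad \theta_{N,r}=\theta^{[0]}_{N,r},$$
form a holomorphic modular form of weight $i+1/2$ for the Weil representation of $(\ZZ/2N,r^2/4N)$. Modulo $p$, the powers $\theta_{N,r}^p$ have weight $p/2$ and transform, up to scalars, by the Weil representation of $(\ZZ/2N,pr^2/4N)$.

Let $\KK$ be a completed algebraic closure of $\Fb((q))$. For $X=q^R$ with $R$ a positive integer, put
$$\Pi(\zeta;X)=\prod_{l\ge0}(1-X^l\zeta)(1-X^{l+1}/\zeta).$$
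If $\omega\in\Fb^\times$ and $\kappa\in\ZZ_{(p)}$, then the Siegel function $X^{(\kappa^2-\kappa+1/6)/2}\Pi(\omega X^\kappa;X)$ is zero or a unit of weight $0$ \cite{KL}. This includes the case $p\mid R$, where it is the $p$-th power of a Siegel function for $R/p$.

A \emph{theta function of degree $d$ for $X$} is a Laurent series $G$, convergent on $\KK^\times$, with $G(X\zeta)=\omega X^\kappa(-\zeta)^{-d}G(\zeta)$ for some such $\omega$ and $\kappa$. If $G\ne0$, it has $d$ zeros modulo $X^\ZZ$.

\begin{lemma}\label{lem:interp}
If a theta function has values in $\cM_w$ at all but finitely many points of $\Fb^\times$, then it has values in $\cM_w$ at all of them.
\end{lemma}
\begin{proof}
This is clear for $d\le0$. Otherwise choose distinct non-exceptional $\omega_1,\dots,\omega_d$ with $\beta=\omega X^\kappa/\prod\omega_i\notin X^\ZZ$. Comparing multipliers and values at the $\omega_j$ gives
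$$G(\zeta)=\sum_jG(\omega_j)\frac{\Pi(\zeta/\beta\omega_j;X)}{\Pi(1/\beta;X)}\prod_{i\ne j}\frac{\Pi(\zeta/\omega_i;X)}{\Pi(\omega_j/\omega_i;X)}.$$
For $\zeta\in\Fb^\times$, each quotient lies in $\cM_0$.
\end{proof}

\section{Linear relations for the input}\label{sec:rel}

Let $g=(g_\lambda)$ be a family with $g_\lambda\in q^{-Q(\lambda)}\FF_p((q))$, and let $0<m\in Q(\mu)+\ZZ$. We consider the following relations at $(\mu,m)$. In both, $\lambda$ runs through $D$ and $b$ through $\latt{\lambda,\mu}+\ZZ$.
\begin{align*}
(R):&\quad m\not\equiv0,\ \text{ and }\ \sum_a(b+2am)^i\,g_{\lambda+a\mu}\,q^{ab+a^2m}=0\quad\text{for odd }0<i<p;\\
(N_j):&\quad m\equiv0,\ \text{ and }\ \sum_aa^i\,g_{\lambda+a\mu}\,q^{ab+a^2m}=0\quad\text{for }b\not\equiv0\text{ and }0\le i<j.
\end{align*}
In $(R)$ the $i$-th power may be replaced by any odd function $\FF_p\to\FF_p$.

From now until \S\ref{sec:ex}, we assume that $n\ge4$, that $F$ is singular modulo $p$, and that $\dv F\not\equiv0$. We write $f$ for its input modulo $p$.

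\begin{proposition}\label{prop:rel}
\begin{enumerate}
\item If $m>0$ and $m\not\equiv0$, then $\sum_{a>0,\ p\nmid a}c(a\mu,a^2m)$ is $0$ or $1$.
\item At a maximal pole that is not null, $f$ satisfies $(R)$.
\item At a maximal null pole with coefficient $-j$, where $0<j<p$, $f$ satisfies $(N_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: relations among vectors of $K'$.}
Let $x\in K'$ be primitive of class $\mu$ and norm $m$. Choose $Y$ in the cone orthogonal to $x$ and to no vector of $K'\setminus\ZZ x$. With $t=\ee^x$ we have $F=A(t)E$, where
$$A=\prod_{a>0}(1-t^a)^{c(ax)},\qquad E=\ee^\rho\prod_{\latt{y,Y}>0}(1-\ee^y)^{c(y)}.$$
Choose a complement to $\ZZ x$ in $K'$, and regard these as series with coefficients in the local ring of $\FF_p[t]$ at $t=1$. The order of $A$ at $1$ is congruent to $c_0=\sum_{a>0,\,p\nmid a}c(ax)$, which we take in $[0,p)$. After removing a power of $1-t^p$, we may assume that it equals $c_0$. The derivation $\partial\ee^y=\latt{y,x}\ee^y$ satisfies
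\begin{equation}\label{eq:log}
\partial E/E=\latt{\rho,x}-\sum_{\latt{y,Y}>0}\ \sum_{l\ge1}c(y)\latt{y,x}\ee^{ly}.
\end{equation}

Suppose $m\not\equiv0$. The operator $\mathbf\Delta-\partial^2/4m$ commutes with $t$, so every $\partial^{2i}F$ is divisible by $(1-t)^{c_0}$. The case $i=1$ gives $c_0(c_0-1)\equiv0$, which is (1). If $c_0=1$, then the ring homomorphism
$$G\mapsto\sum_{i<p}(\partial^iG)|_{t=1}\,z^i/i!\pmod{z^p}$$
sends $F$ to $z$ times a unit that is even modulo $z^{p-1}$. The logarithmic derivative of this unit is odd modulo $z^{p-2}$, and the contribution of $A$ is independent of $Z$. By \eqref{eq:log}, the sum $\sum_{y,l}c(y)\latt{y,x}^il^{i-1}\ee^{ly}$ vanishes at $t=1$ for odd $i<p$. Induction on the divisibility of $y$ in $K'/\ZZ x$ gives
\begin{equation}\label{eq:vis1}
\sum_a\latt{y+ax,x}^i\,c(y+ax)=0\qquad(y\in K'\setminus\ZZ x).
\end{equation}

Suppose instead that $m\equiv0$ and $c_0=p-j$. If $\latt{\nu,x}\not\equiv0$, then $Q(\nu+ax)\equiv0$ for exactly one residue $a$. The coefficient of $\ee^\nu$ in $F$ therefore has order divisible by $p$ at $t=1$, and its coefficient in $E$ is divisible by $(1-t)^j$. Hence $(1-t)^j$ divides \eqref{eq:log}. The same induction gives
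\begin{equation}\label{eq:vis2}
\sum_aa^i\,c(y+ax)=0\qquad(y\in K',\ \latt{y,x}\not\equiv0,\ i<j).
\end{equation}

Not every coefficient in $(R)$ or $(N_j)$ comes from a pair of vectors of $K'$. We recover the others by modularity.

\emph{Step 2: a local statement.} Let $N$ be an even $\ZZ_\ell$-lattice of rank at least $3$. We claim that any nonempty generating set of $N'/N$ contains a class $\nu$ that has nonzero vectors of every norm in $Q(\nu)+\ZZ_\ell$.

Write $N=N_0\oplus N_1$ with $N_0$ unimodular and $\latt{N_1,N_1}\subset\ell\ZZ_\ell$. If $N_1=0$, then $N$ splits $U$ and the claim is clear. Otherwise choose a primitive $h\in N_1$, with $\ell\mid Q(h)$ if possible. Some generator, represented by $\nu\in N_1'$, has $\latt{\nu,h}\in\ZZ_\ell^\times$. If $\ell\mid Q(h)$, Hensel's lemma gives $Q(\nu+\ZZ_\ell h)=Q(\nu)+\ZZ_\ell$. The only other case is $\ell=2$ with $N_1$ of rank one, because $Q$ is linear modulo $2$ on $N_1$. There $Q(\nu+2\ZZ_2h)=Q(\nu)+2\ZZ_2$, and $N_0$ has a vector of odd norm. This proves the claim.

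\emph{Step 3: the remaining coefficients.}
In the notation of \eqref{eq:contr}, the desired relations assert the vanishing of families
$$G_\nu=\sum_a\chi(b+2am)f_{\lambda+a\mu}\,q^{(b+2am)^2/4m},\qquad\nu\in M'/M,$$
for certain locally constant functions $\chi:\ZZ_p\to\FF_p$. For $(R)$ take $\chi(b)=b^i$. For $(N_j)$ take $\chi(b)=((b-b_0)/2m)^i$ on a coset $b_0+2m\ZZ_p$ of units, and zero elsewhere.

Lift $\chi$ to $\ZZ$ and expand it in additive characters. This writes $G$ as the reduction of a combination of values of $\phi_x$ at torsion points of $p$-power order. That combination transforms by $\rho_{M'/M}$ under some $\Gamma(p^R)$. By (M3), the span $W$ of the coefficient vectors of $G$ is stable under the $\ell$-part of the Weil representation for each $\ell\ne p$.

Suppose $G\ne0$. Treat the primes $\ell\ne p$ dividing $\det M$ one at a time. By (M4), $W$ is invariant under an even overlattice $N_\ell$ of $M\otimes\ZZ_\ell$ such that the $\ell$-components of its support generate $N_\ell'/N_\ell$. Choose $\nu_\ell$ as in Step 2, and restrict $W$ to the classes with this $\ell$-component. At the end, choose any $p$-component $\nu_p$ in the remaining support. Either $M\otimes\ZZ_p$ is unimodular, or $b$ is a unit and $\nu_p$ generates its discriminant group. So Step 2 also applies at $p$ and at the primes not dividing $\det M$, with $N_\ell=M\otimes\ZZ_\ell$.

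We have found $\nu$ with $G_\nu\ne0$. Let $q^{-m'}$ occur in $G_\nu$, and choose nonzero $y_\ell\in\nu_\ell+N_\ell$ of norm $m'$. The $y_\ell$ define a class $\nu^*$. Changing one prime at a time, in the order used above, shows that $G_{\nu^*}=G_\nu$.

Since $M$ is indefinite, Hasse--Minkowski gives a nonzero $y_0\in M\otimes\QQ$ of norm $m'$. We may take $y_\ell=y_0$ for almost all $\ell$. By Witt's theorem there are local isometries, almost all trivial, that fix $x$ and send $y_\ell$ to $y_0$. They carry $K$ to a lattice in its genus and identify the two discriminant forms. Since $K$ splits $U$, it is alone in its genus and $\mathrm O(K)\to\mathrm O(D)$ is onto \cite[Theorem 1.14.2]{Nik}. Hence there are $x_1,y_1\in K'$, with $x_1$ primitive and $y_1\notin\ZZ x_1$, whose classes and Gram matrix are those belonging to the coefficient of $q^{-m'}$ in $G_{\nu^*}$. This coefficient vanishes by \eqref{eq:vis1} or \eqref{eq:vis2}, a contradiction.
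\end{proof}

The following device lets us change the $p$-adic valuation of the order of a pole.

\begin{lemma}\label{lem:pert}
Suppose $f$ satisfies $(R)$ or $(N_1)$ at $(\mu,m)$, and let $N$ be large and prime to $p$. Then $f\otimes\theta_N$, a form of weight $1/2-s\le0$ for $D\oplus(\ZZ/2N,-r^2/4N)$, satisfies the same relation at $((\mu,p),m-p^2/4N)$. Its coefficients are
\begin{equation}\label{eq:pert}
c_N\big((\lambda,r),m'-r^2/4N\big)=\sum_{l\in\ZZ}c(\lambda,m'+rl+Nl^2).
\end{equation}
\end{lemma}
\begin{proof}
The formula is immediate. The sum in the relation for $(\lambda,r)$ and $b$ is obtained by adding, over $r'\in r+2N\ZZ$, the product of $q^{r'^2/4N}$ with the sum for $f$, $\lambda$ and $b+pr'/2N\equiv b$.
\end{proof}

\section{The dimension and the weight}\label{sec:weight}

\begin{lemma}\label{lem:one}
Every pole of $f$ has order at most $1$.
\end{lemma}
\begin{proof}
A pole $(\mu,m)$ of largest order is maximal. Choose $b\in2m+\ZZ$ with $|b|\le1$ and $b\not\equiv0$. If $m>1$, then $ab+a^2m>0$ for all $a\ne0$. The coefficient of $q^{-m}$ in $(R)$ or $(N_1)$, with $\lambda=\mu$, then gives $c(\mu,m)=0$.
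\end{proof}

\begin{lemma}\label{lem:lead}
Let $g\ne0$ satisfy $(R)$ at $(\mu,m)$, with $m>1/p$. Let $g_\lambda$ have minimal $q$-order, and take $b\in\latt{\lambda,\mu}+\ZZ$ in $[0,1)$.
\begin{enumerate}
\item There are integers $J\in[0,b/m]$ and $J'\in[(b-1)/m,0]$ with $Jm\equiv b$ and $J'm\equiv b-1$. If $Jm=b$, then $g_{\lambda-J\mu}$ and $g_\lambda$ have the same leading term. The same holds for $J'$ if $J'm=b-1$.
\item The number $u=J-J'$ is the unique integer in $[1,1/m]$ with $um\equiv1$. Put $\delta=1/u-m\ge0$. Then $t=ub-J$ satisfies
$$t\in\latt{\lambda,u\mu}+\ZZ,\qquad t\equiv0,\qquad -Ju\delta\le t\le-J'u\delta.$$
\item If $1/m\in\ZZ$, then $u=1/m$, and $u\mu$ is orthogonal to the support of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $b\equiv0$, take $J=0$. Otherwise use $(R)$ with an odd function supported on $\pm b$, and look at the exponent $\ord g_\lambda$. Only $a\in[-b/m,0]$ contribute, and these $a$ are distinct modulo $p$. So the term $a=0$ is cancelled by a single term $a=-J$ with $b-2Jm\equiv-b$. The same argument for $b-1$ completes (1). Part (2) follows, using $t=u(b-1)-J'$. In (3) we have $\delta=0$, so $\latt{\lambda,u\mu}\in\ZZ$. This condition depends only on $\lambda+\ZZ\mu$, and we may apply the argument to the restriction of $g$ to each such coset.
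\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
(1) Lemma \ref{lem:one} and (M1) give $s\le12$. If $s=12$, then (M1) shows that $\eta^{24}f$ is constant. All poles then have order $1$, and they have coefficient $1$ by Proposition \ref{prop:rel}(1). By Lemma \ref{lem:lead}(3), the support of $f$ lies in its own orthogonal complement $H$. By (M4) it equals $H=H^\perp$. Thus $\eta^{24}f$ is the characteristic function of a self-dual isotropic subgroup, so $f$ is the input of $\Phi_{12}$ for the corresponding overlattice.

(2) Let $\phi=\sum_{i\in\ZZ,\,y\in L_0'}c(y,Q(y)-i)q^i\zeta^y$ be the Jacobi form of weight $0$ attached to the input. By \cite[Theorem 4.2]{Gri}, the first two Fourier--Jacobi coefficients of $F$ are
$$\Theta=\eta^{2k}\prod_{0<y\in L_0'}\big(\vartheta(\tau,\latt{y,\mathfrak z})/\eta\big)^{c(y)}\qquad\text{and}\qquad-\Theta\phi.$$
Their indices are $C$ and $C+1$ times that of $\phi$, with $C\in\ZZ_{(p)}$. Let $\psi$ be one of the two whose index factor $t$ is nonzero modulo $p$.

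The heat operator $\mathbf H$ multiplies $q^i\zeta^y$ by $it-Q(y)$, and $\mathbf H\psi-t(k-s)E_2\psi/12$ is a Jacobi form of weight $k+2$. By assumption $\mathbf H\psi\equiv0$. For $\alpha,\beta\in L_0\otimes\ZZ_{(p)}$ put $\psi^*=q^{tQ(\alpha)}\psi(\tau,\alpha\tau+\beta)\in\cM_k$, and define $\Theta^*$ and $\phi^*$ in the same way. Choose $\alpha\notin L_0'$, and then $\beta$ such that $\Theta^*$ and $\phi^*$ are nonzero modulo $p$.

If $k\not\equiv s$, then $E_2\psi^*\in\cM_{k+2}$, so $\psi^*\in\cM_{k+1-p}$ by (M2). For either choice of $\psi$ it follows that $\Theta^*\phi^*\in\cM_{k+1-p}$. Now $\Theta^*$ is a unit of weight $k$, so $\phi^*\in\cM_{1-p}$. By Lemma \ref{lem:one}, all transforms of $\phi^*$ have order at least $-1$, and $\ord\phi^*>-1$ because $\alpha\notin L_0'$. By (M1), $p-1<12$.
\end{proof}

\section{The poles of the input for large primes}\label{sec:poles}

In this section $\eps>0$ is fixed. Implied constants, and the meaning of ``$p$ is large'', depend only on $\eps$.

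\subsection{Poles that are not null}

\begin{lemma}\label{lem:lift}
Let $g$ be a form modulo $p$ of weight $w\le0$ whose poles have order at most $1$. Suppose it satisfies $(R)$ at a pole $(\mu,m)$ with $m\ge\eps$ and $1/m\notin\ZZ$. Let $p$ be large, take $u$ and $\delta>0$ from Lemma \ref{lem:lead}, and define $\mu_1$ by $p\mu_1=u\mu$. Then $v_p(\delta)\ge2$. If $v_p(\delta)=2$, then
$$(\mu+h\mu_1,\,m_h),\qquad m_h=1/u-\delta(1+hu/p)^2,$$
is a pole for all but $O(1)$ of the integers $-p/u<h<0$.
\end{lemma}

\begin{proof}
Put $\sigma=u^2\delta=u(1-um)\le1/4\eps$ and $B=1+\sigma/4$. Note that $\delta\equiv0$.

\emph{Step 1: a theta expansion.}
Let $\Omega$ be the set of pairs $(\lambda,t)$ with $t\in\latt{\lambda,u\mu}+\ZZ$ and $t\equiv0$. It is permuted by $T(\lambda,t)=(\lambda+\mu,t-2u\delta)$. We claim that there is a $T^u$-invariant function $\alpha:\Omega\to\KK$ with
\begin{equation}\label{eq:exp}
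g_\lambda=\sum_t\alpha(\lambda,t)q^{t^2/4\sigma},\qquad\ord\alpha\ge-B.
\end{equation}

For $\xi=(\lambda,t)$ and $b\in\latt{\lambda,\mu}+\ZZ$, put $J=ub-t\in\ZZ$. Its class modulo $u$ depends only on $\xi$, and $T$ increases it by $2$. So the sets
$$\cO(\xi)=\{T^a\xi:\ a\in u\ZZ\cup(-J+u\ZZ)\}$$
partition $\Omega$. Let $g^\cO$ be the family \eqref{eq:exp} with $\alpha$ the characteristic function of one such set $\cO$. We have
\begin{equation}\label{eq:quad}
\frac{(t-2au\delta)^2}{4\sigma}+ab+a^2m=\frac{t^2}{4\sigma}+\frac{a(a+J)}u,\qquad b+2am\equiv\frac{J+2a}u.
\end{equation}
The substitution $a\mapsto-J-a$ preserves the first expression and the condition $T^a\xi\in\cO$, and negates the second expression. Hence $g^\cO$ satisfies $(R)$.

Now take $\lambda,J,J',t$ from Lemma \ref{lem:lead}, so that $|t|\le\sigma$, and let $\cO=\cO(\lambda,t)$. The exponent of the term $T^a(\lambda,t)$ in $g^\cO$ exceeds $t^2/4\sigma$ by $a^2\delta-at/u$. For $a>0$ this is at least $\delta a(a+J')\ge0$, and for $a<0$ it is at least $\delta a(a+J)\ge0$. It vanishes for at most one $a\ne0$, and then we are in a case of equality in Lemma \ref{lem:lead}(1).

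Subtracting a constant multiple of $q^{\ord g_\lambda-t^2/4\sigma}g^\cO$ therefore reduces the number of leading terms of $g$. By \eqref{eq:quad}, the exponents of each component stay in the same class modulo $\ZZ$. The process can be repeated, it converges, and it gives \eqref{eq:exp}.

\emph{Step 2: modularity of the coefficients.}
Assume that $v=v_p(\delta)$ is $1$ or $2$. Choose $d$ prime to $p$ with $dD=0$ and $d\sigma/p^v\in\ZZ$. Put $N=d^2\sigma/p^v$, which is prime to $p$. Use the integer $r=dt/p$ in place of $t$, and extend $\alpha$ by zero. Then $t^2/4\sigma=p^{2-v}r^2/4N$, and $\alpha$ has period $2p^{v-1}N$ in $r$. So \eqref{eq:exp} becomes
\begin{equation}\label{eq:exp2}
g_\lambda=\sum_{r\bmod2N}\alpha_0(\lambda,r)\theta_{N,r}^p\quad(v=1),\qquad
g_\lambda=\sum_{i<p}\ \sum_{r\bmod2N}\alpha_i(\lambda,r)\theta^{[i]}_{N,r}\quad(v=2),
\end{equation}
where $\alpha=\alpha_0$, respectively $\alpha=\sum_i\alpha_iH_i(r)$. The $\alpha_i$ have order at least $-B$. Let $I$ be the isotropic subgroup of $D\oplus(\ZZ/2N,p^{2-v}r^2/4N)$ generated by $(u\mu,-2d\sigma/p)$. The support and invariance conditions on $\alpha$ say exactly that each $\alpha_i$ is supported on $I^\perp$ and invariant under $I$. These conditions define a subrepresentation of the Weil representation.

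Fix $(\lambda,t)\in\Omega$ and put $e=2d\sigma/p<d$. The $e$ unknowns $\alpha(\lambda,t+pl)$, $l\bmod e$, satisfy
$$g_{\lambda+au\mu}=\sum_{l\in\ZZ}\alpha(\lambda,t+pl)\,q^{(t+pl-2a\sigma)^2/4\sigma}\qquad(a\in\ZZ).$$
Put $X=q^{pd}$, $\kappa=t/p$ and $\zeta_a=X^{-a/d}$. Up to a power of $q$ in each row, the matrix of this system has entries $\sum_{l'\in l+e\ZZ}X^{(l'+\kappa)^2/2e}\zeta_a^{l'}$. By the Macdonald identity of type $A$ \cite[Proposition 6.1]{RS}, the determinant of $e$ rows is a signed power of $q$ times
$$\prod_{l\ge1}(1-X^l)^e\cdot\Pi\Big((-1)^eX^{\kappa+e/2}\prod_a\zeta_a;X\Big)\prod_{a<a'}\Pi(\zeta_a/\zeta_{a'};X).$$
Take the rows $0,\dots,e-1$, or replace the last of them by $e$. For one of these choices no factor vanishes modulo $p$. In characteristic zero the determinant is modular of weight $e/2$, which fixes the power of $q$: up to a root of unity, it is $\eta(pd\tau)^e$ times a product of Siegel functions for $X$. Since $\eta(pd\tau)\equiv\eta(d\tau)^p$, its reduction is a unit of weight $pe/2$.

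If $v=1$, every column has weight $p/2$, and Cramer's rule gives $\alpha_0\in\cM_{w-p/2}$. If $v=2$, passing to the unknowns $\alpha_i$ multiplies the determinant by a nonzero constant. There are then $e/p$ columns of weight $i+1/2$ for each $i<p$. Their weights again add up to $pe/2$, so $\alpha_i\in\cM_{w-i-1/2}$.

In both cases the expansion \eqref{eq:exp2} is unique. Apply $\gamma\in\mathrm{Mp}_2(\ZZ)$ to it, and use the transformation laws of $g$ and of the theta series. By uniqueness, each $\alpha_i(\lambda,r)|\gamma$ is a linear combination of components of $\alpha_i$, and so has order at least $-B$.

\emph{Step 3: conclusion.}
If $v=1$, then (M1) gives $p\le24B$, which is false for large $p$. If $v=2$, it gives $\alpha_i=0$ for $i>12B$.

In that case $I$ is also generated by $(\mu_1,-2d\sigma/p^2)$. Put $t_h=-2u\delta(1+hu/p)$. It follows that the coefficient of $q^{-1/u}$ in $\alpha(\mu+h\mu_1,t_h)$ is a polynomial in $h$ of degree at most $12B$. For $-p/u<h\le0$ it equals $c(\mu+h\mu_1,m_h)$, because the other terms of \eqref{eq:exp} have $|t|\ge p-2$ and hence positive order. The polynomial is nonzero at $h=0$, so it has at most $12B$ zeros.
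\end{proof}

\begin{proposition}\label{prop:even}
If $p$ is large, then every pole of $f$ of order $m\ge\eps$ that is not null has $1/m\in\ZZ$.
\end{proposition}
\begin{proof}
Take a counterexample $(\mu,m)$ of largest order. It is maximal by Lemma \ref{lem:one}, so $(R)$ holds there. We claim that $(\mu+h\mu_1,m_h)$ is a pole for all but $O(1)$ of the integers $-p/u<h<0$.

If $v_p(\delta)\le2$, this follows from Lemma \ref{lem:lift}. Otherwise apply that lemma, with $\eps/2$, to the form $f\otimes\theta_N$ of Lemma \ref{lem:pert}. This replaces $\delta$ by $\delta+p^2/4N$, which has valuation $2$. The resulting poles are $((\mu+h\mu_1,p+hu),\,m_h-(p+hu)^2/4N)$. For large $N$ only $l=0$ contributes to their coefficients in \eqref{eq:pert}, and the claim follows.

The numbers $m_h$ are distinct and lie in $(m,1/u)$. At most two of them are $\equiv0$, and at most $1/\eps$ are reciprocals of integers. For large $p$ we obtain a counterexample of order greater than $m$.
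\end{proof}

\subsection{Null poles}
From now on, $\eps=1/25$ if $n\le7$ and $\eps=1/5$ if $n\ge8$. In both cases
\begin{equation}\label{eq:gap}
(n-3)/24-\eps\ge1/600.
\end{equation}

\begin{proposition}\label{prop:null}
Under the hypotheses of Theorem \ref{thm:main}, if $p$ is large then $f$ has no null pole of order at least $\eps$.
\end{proposition}

\begin{proof}
For any pair with $0<m\in Q(\mu)+\ZZ$ put
$$\psi_{\mu,m}(\zeta)=\sum_af_{a\mu}\,q^{a^2m}\zeta^a.$$
If $\mu$ has order $d$, this is a theta function of degree $d$ for $X=q^{2dm}$. When it is nonzero, it has on average $1/2m$ zeros per unit of $\ord\zeta$. Taking $\lambda=i\mu$ and $b=2aim+l$ in the relation at $(a\mu,a^2m)$ shows:
\begin{itemize}
\item[$(*)$] If $am\equiv0$ and $(N_1)$ holds at $(a\mu,a^2m)$, then $\zeta^a-1$ divides $\psi_{\mu,m}(q^{l/a}\zeta)$ for all integers $l\not\equiv0$.
\end{itemize}
We also need $P(\zeta)=q^{(1-p)/12}\,\Pi(\zeta;q)/\Pi(\zeta;q^p)$. Its zeros are the $q^l$ with $p\nmid l$. Its values on $\Fb^\times\setminus\{1\}$ are units of weight $0$, whereas
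$$P(1)=\eta^{2-2p}\in\cM_{1-p}.$$

\emph{Step 1: a nonzero constant term.}
Let $(\mu,m)$ be a null pole of largest order, and suppose $m\ge\eps$. It is maximal. Let its coefficient be $-j$, with $0<j<p$. By $(N_j)$, the function $\psi=\psi_{\mu,m}\neq0$ is divisible by $P^j$, so $j(1-1/p)\le1/2\eps$. Thus $j\le12$, and $j\le2$ if $n\ge8$.

For $n=4,6$ this contradicts the hypothesis on multiplicities. In the other cases $s\ne j$. Since $k\equiv s$ and $s\le12$ by Theorem \ref{thm:weight}, the constant term of $\psi(1)$ is
\begin{equation}\label{eq:const}
\sum_{a\in\ZZ}c(a\mu,a^2m)=2(k-j)\ne0\quad\text{in }\FF_p.
\end{equation}

\emph{Step 2: the case $v_p(m)=1$.}
Each value of $\psi$ on $\Fb^\times$ is a combination of products of the $f_\lambda$ with $p$-th powers of unary theta series of level prime to $p$. So it lies in $\cM_{p/2-s}$, and all its transforms have order at least $-1$. Lemma \ref{lem:interp}, applied to $\psi/P$, gives $\psi(1)\in\cM_{1-s-p/2}$. For $p>24$, (M1) forces $\psi(1)=0$, contrary to \eqref{eq:const}.

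\emph{Step 3: a divisibility for $v_p(m)\ge2$.}
Write $\mu=p\mu'$ and $m=p^2m'$, and put $\psi_1=\psi_{\mu',m'}$. Its constant term in $q$ is the Laurent polynomial
$$A(\zeta)=\sum_ac(a\mu',a^2m')\zeta^a.$$
We claim that $(\zeta-1)^{p-13}$ divides $A$. The proof uses only $(N_1)$ at $(\mu,m)$, the bound $1$ on pole orders, and the fact that the weight $w$ is at most $0$. If $m'\equiv0$, we may therefore pass to $f\otimes\theta_N$ and $((\mu',1),m'-1/4N)$ by Lemma \ref{lem:pert}. For large $N$ this does not change $A$, by \eqref{eq:pert} and the inequality $a^2m'+al+Nl^2\ge(N-1/4m')l^2$. So in proving the claim we may assume $m'\not\equiv0$.

The values of $\psi_1$ on $\Fb^\times$ then lie in $\cM_{w+1/2}$, and $\psi_1$ is a theta function for some $X=q^R$ with $p\nmid R$. By $(*)$ it is divisible by $P(\zeta^p)$. Let $i$ be its order at $\zeta=1$. We may suppose $i<p$. Put $h=(\zeta\frac d{d\zeta})^i\psi_1(1)\ne0$, and apply Lemma \ref{lem:interp} to
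$$\frac{\psi_1(\zeta)}{P(\zeta^p)\,\big(X^{1/12}\Pi(\zeta;X)\big)^i}.$$
This gives $h\in\eta^{2-2p}\eta(R\tau)^{2i}\cM_{w+1/2}=\cM_{w+3/2+i-p}$. The lower derivatives of $\psi_1$ vanish at $1$, so $h$ is a combination of products $f_\lambda\theta^{[i]}_{N',r}$ with $p\nmid N'$. Its transforms thus have order at least $-1$. By (M1), $i\ge p-13$, which proves the claim.

\emph{Step 4: too many poles.}
Write $A=\sum_{a\in\FF_p}S(a)\zeta^a$ modulo $\zeta^p-1$. By Step 3 the $13$-th difference of $S$ vanishes, so $S$ is a polynomial of degree at most $12$. By \eqref{eq:const}, $S(0)\ne0$. Considering the residues between $p/4$ and $3p/4$, we find at least $p/5$ integers $a>p/4$, prime to $p$, such that $(a\mu',a^2m')$ is a pole. These poles have distinct orders, all at least $\eps/16$. If $m'\not\equiv0$, this contradicts Proposition \ref{prop:even}, applied with $\eps/16$.

If $m'\equiv0$, pass to maximal multiples, which multiplies each $a$ by $O(1)$. We obtain $\gg p$ distinct integers $a>p/4$, prime to $p$, to which $(*)$ applies. So $\psi_1$ vanishes at $\omega q^{l/a}$ for every primitive $a$-th root of unity $\omega$ and all $l\not\equiv0$. Counting zeros gives
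$$\sum_a\varphi(a)\,a\,(1-1/p)\le1/2m'\le p^2/2\eps,$$
where $\varphi$ is Euler's function. The left side is $\gg p^{5/2}$, a contradiction.
\end{proof}

\section{The classification}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove the ``only if'' part when $f\ne0$. Let $p$ be large. By Propositions \ref{prop:even} and \ref{prop:null}, a pole $(\mu,m)$ with $m\ge\eps$ has a maximal multiple $(a\mu,1/u)$ with $u\in\ZZ$ and $a^2u\le25$. By Lemma \ref{lem:lead}(3), $ua\mu$ lies in the orthogonal complement $H$ of the support of $f$.

By (M4), $f$ is induced from $H^\perp/H$. It is a form modulo $p$ there, as one sees by averaging a lift over $H$. We replace $L_0$ by the corresponding overlattice. Lemma \ref{lem:one}, Proposition \ref{prop:rel}(1) and the congruence $c(0,0)\equiv2s$ remain valid. With $B=25!$ we now have
\begin{equation}\label{eq:tors}
B\mu=0\quad\text{for every pole $(\mu,m)$ with }m\ge\eps.
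\end{equation}

\emph{Step 1: there are no very short vectors.}
Let $x\in K'$ be primitive of norm $m>0$, with $m\not\equiv0$. For every sufficiently large prime $\ell$, some component $h$ of $\phi_x(\tau,1/\ell)$ is a nonzero element of $\cM_{1/2-s}$. Let $\gamma$ have lower left entry $r$. By \eqref{eq:contr} and the transformation law, the exponents of $h|\gamma$ have the form
$$-m_1+(b+r/\ell)^2/4m,\qquad c(\lambda,m_1)\ne0,\quad b\in\latt{\lambda,x}+\ZZ.$$
They are all at least $-1$. By \eqref{eq:tors}, they are at least $-\eps$ unless $r/\ell$ lies within $2\sqrt m$ of $B^{-1}\ZZ$. As $\ell\to\infty$, the proportion of such $\gamma$ is at most $4B\sqrt m+o(1)$. So (M1) gives
$$\eps+4B\sqrt m\ge(n-3)/24.$$
By \eqref{eq:gap}, $m\ge m_0:=(2400B)^{-2}$.

\emph{Step 2: there are finitely many lattices.}
Let $\lambda\in D$ have norm $a/N$ modulo $1$, in lowest terms. Apply Step 1 to the classes $i\lambda$. It shows that, whenever the least residue of $i^2a$ modulo $N$ lies in $(0,m_0N)$, that residue is divisible by $p$. The least residue of $i^2ap^{-1}$ then lies in $(0,m_0N/2)$.

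By the bound for quadratic Gauss sums, the numbers $i^2a'/N$ become equidistributed modulo $1$ as $N\to\infty$, uniformly in $a'$ prime to $N$. The two conditions on $i$ therefore hold with proportions $m_0+o(1)$ and $m_0/2+o(1)$. Hence $N$ is bounded by an absolute constant. Since $n\le26$, so is $|D|$, and only finitely many lattices $L_0$ remain.

\emph{Step 3: lifting to characteristic zero.}
Take $p$ larger than the levels of these lattices. Then no pole is null. By Proposition \ref{prop:rel}(1) and M\"obius inversion, the principal part of $f$ is the reduction of an integral principal part $\mathcal P$, of order at most $1$, whose divisor has all multiplicities $0$ or $1$. There are finitely many pairs $(L_0,\mathcal P)$.

By \cite[Theorem 3.1]{Bor99}, $\mathcal P$ is the principal part of a form of weight $-s$ if and only if it pairs to zero with all cusp forms of weight $2+s$ for the dual representation. These cusp forms have a basis with integral coefficients \cite{McG}. Since $f$ has a $p$-integral lift, the pairings of $\mathcal P$ with this basis are divisible by $p$. They lie in a fixed finite set of integers, so they vanish for large $p$.

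Thus $\mathcal P$ is the principal part of a form $f_0$, and $f_0\equiv f$. The product $F_0$ of $f_0$ is holomorphic with simple zeros. Its weight lies in a fixed finite set and is congruent to $s$, so it equals $s$ for large $p$. Inducing $f_0$ back to the original lattice gives $\dv F\equiv\dv F_0$.
\end{proof}

\section{Examples}\label{sec:ex}

The two constructions below prove Theorem \ref{thm:ex}.

\subsection{Non-reflective products for $p\le23$}
Let $5\le p\le23$, and let $t>1$ be congruent to $1$ modulo $4$. Inside the Niemeier lattice $D_{24}^+\subset\mathbb R^{24}$, let $S$ be spanned by the vectors $b_i=e_i+te_{p+1}$, $1\le i\le p$. This sublattice is primitive. For $p<23$ that is clear. For $p=23$, the half-integral vectors of $S\otimes\QQ$ have odd coordinate sum and so do not lie in $D_{24}^+$.

The determinant of $S$ is $d=1+pt^2$, and its roots $b_i-b_j$ form a system $A_{p-1}$. The coordinates $\lambda_i=\latt{\lambda,b_i}$ identify $S'$ with $\ZZ^p$. The class of $\lambda$ in $S'/S$ is $\sum\lambda_i$ modulo $d$, and
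$$2Q(\lambda)=\sum\lambda_i^2-\frac{t^2}d\Big(\sum\lambda_i\Big)^2.$$

Let $L_0=S^\perp$, and let $F$ be the quasi-pullback to $2U\oplus L_0$ of the form $\Phi_{12}$ on $2U\oplus D_{24}^+$ \cite{Bor95,Ma19}. It is the Borcherds product of weight $12+p(p-1)/2$ whose input is the vector-valued theta series of $S$ divided by $\eta^{24}$. The Fourier coefficients $a(y,\lambda)$ of $\Phi_{12}$, with $y\in K'$ and $\lambda\in S'$, are integers. They are supported on $Q(y)+Q(\lambda)=0$ and are alternating in the $\lambda_i$. By Weyl's dimension formula, the coefficient of $\ee^y$ in $F$ is
$$\pm\sum_{\lambda_1>\dots>\lambda_p}a(y,\lambda)\prod_{i<j}\frac{\lambda_i-\lambda_j}{j-i}.$$
A term survives modulo $p$ only if the $\lambda_i$ run through all residues. In that case $\sum\lambda_i\equiv\sum\lambda_i^2\equiv0$, so $Q(y)=-Q(\lambda)\equiv0$. Hence $F$ is singular modulo $p$.

The vector $(1,\dots,1)\in S'$ has norm $p/2d$ and is the unique shortest vector in its class. So $F$ has a simple zero along $x^\perp$ for a primitive $x\in L'$ of norm $1-p/2d$. The reflection in $x$ does not preserve $L$, because $1/Q(x)\notin\ZZ$. The class of $x$ generates $D$, so the input modulo $p$ does not come from an overlattice. Different values of $t$ thus give different examples. For $p=23$, the prime of \cite{KKN}, they are paramodular forms of weight $265$ and level $(1+23t^2)/2$.

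\subsection{The weight congruence fails for $p=5$}
Let $\Phi_{252}$ be the reflective product on $2U\oplus E_8$. Let $G_8$ and $G_{10}$ be the Eisenstein series of weights $8$ and $10$ with constant term $1$. They have integral coefficients. For the Rankin--Cohen bracket, \cite[\S5]{WW} gives the identity
$$[\Phi_{252},G_8]=-32\cdot620\cdot\Phi_{252}G_{10},$$
which is used there modulo $31$.

The form $G_8$ is the additive lift of $E_4$, and its non-constant coefficients are multiples of $480$. So $G_8\equiv1\pmod5$, and modulo $5$ the bracket reduces to $\pm32\,\mathbf\Delta\Phi_{252}$. Since $5$ divides $620$, the product $\Phi_{252}$ is singular modulo $5$. It has simple zeros, and $k-s=248$ is prime to $5$.

\end{document}
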